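\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PG}{\textnormal{PG}}
\newcommand{\supp}[1]{{\textnormal{supp}(#1)}}
\newcommand{\wt}[1]{{\textnormal{wt}(#1)}}

\title{A short proof of the characterisation of small weight code words in the code of points and hyperplanes of $\PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The hyperplanes of $\PG(n,q)$ span a $p$-ary code $C_{n-1}(n,q)$. Adriaensen, Denaux, Storme and Weiner \cite{adsw} showed that its code words of small weight, up to $(4q-\sqrt{8q}-\frac{33}{2})q^{n-2}$ for most $q$, are linear combinations of hyperplanes sharing an $(n-3)$-space. We give a short proof of their theorem, based on one determinant and some counting. It needs neither a classification of planar code words nor induction on $n$. It also gives a better bound, namely $(4q-12)\frac{q^{n-1}-1}{q-1}+3$ for every $q\geqslant17$.
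\end{abstract}

\section{Preliminaries}

Fix an integer $n\geqslant2$ and a power $q$ of a prime $p$. We write $\theta_m=q^m+\dots+q+1$ for the number of points of $\PG(m,q)$, so that every line of $\PG(n,q)$ lies in $\theta_{n-2}$ planes. A hyperplane is identified with its incidence vector, viewed as a function from the points to $\FF_p$.

\begin{definition}
The code $C_{n-1}(n,q)$ is the $\FF_p$-span of the hyperplanes of $\PG(n,q)$. The points at which a code word $c$ is non-zero form its \emph{support} $\supp{c}$, and their number is its \emph{weight} $\wt{c}$. The remaining points are \emph{holes}. An \emph{$m$-secant} is a line with exactly $m$ points in $\supp{c}$.
\end{definition}

Suppose that $c=\sum_i\alpha_iH_i$, where the hyperplane $H_i$ has equation $L_i=0$. In coordinates,
\begin{equation}\label{Polynomial}
    c(x)=\sum_i\alpha_i\big(1-L_i(x)^{q-1}\big).
\end{equation}
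We use this formula for all $x\in\FF_q^{n+1}$, the zero vector included, and put $\beta=c(0)=\sum_i\alpha_i$. A line meets a hyperplane in $1$ or $q+1$ points, hence
\begin{equation}\label{LineSum}
    \sum_{P\in l}c(P)=\beta\qquad\textnormal{for every line }l.
\end{equation}

\section{Known results}

\subsection{Results in general dimension}

The code words of the two smallest non-zero weights are known for all $q$. A shorter proof of the next theorem can be found in \cite{adriaensen}.

\begin{theorem}[{Polverino and Zullo \cite[Theorem 1.4]{polverino}}]\label{PZ}
Every code word of $C_{n-1}(n,q)$ of weight at most $2q^{n-1}$ is a linear combination of at most two hyperplanes.
\end{theorem}

Adriaensen, Denaux, Storme and Weiner went beyond this weight, up to
\[
    B_{n,q}=\begin{cases}
        2q^{n-1}&\textnormal{if }q<7\textnormal{ or }q\in\{8,9,16,25,27,49\},\\
        \big(3q-\sqrt{6q}-\frac{1}{2}\big)q^{n-2}&\textnormal{if }q\in\{7,11,13,17\},\\
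        \big(3q-\sqrt{6q}+\frac{9}{2}\big)q^{n-2}&\textnormal{if }q\in\{19,121\},\\
        \big(4q-4\sqrt{q}-\frac{25}{2}\big)q^{n-2}&\textnormal{if }q\in\{29,31,32\},\\
        \big(4q-\sqrt{8q}-\frac{33}{2}\big)q^{n-2}&\textnormal{otherwise.}
    \end{cases}
\]

\begin{theorem}[\cite{adsw}]\label{ADSW}
For $n\geqslant3$, every code word of $C_{n-1}(n,q)$ of weight at most $B_{n,q}$ is a linear combination of hyperplanes sharing an $(n-3)$-space.
\end{theorem}

This is the theorem we reprove. The proof in \cite{adsw} starts from the classification of small planar code words, sorts these into seven types, studies how the types fit together, and concludes by induction on $n$. According to \cite{ad}, the bound was slightly improved in Denaux's PhD thesis, which we have not consulted.

For large non-prime $q$, Bartoli and Denaux \cite{bartoli} and Adriaensen and Denaux \cite{ad} reach weights of order $q^{n-1}\sqrt{q}$. These proofs also rest on the planar classification and on induction, and they do not apply to prime $q$.

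We will use Theorem \ref{PZ} only for $q\leqslant5$, where Theorem \ref{ADSW} claims nothing further. The only other result we quote is classical.

\begin{theorem}[Bose and Burton \cite{boseburton}]\label{BB}
A set of $\theta_{d-1}$ points of $\PG(d,q)$ that meets every line is a hyperplane.
\end{theorem}

\subsection{Results in the plane}

The planar classification used in \cite{adsw} is due to Bagchi \cite{bagchi} and to Sz\H onyi and Weiner \cite{szonyi}. For prime $q$, the latter authors first cover the support by few lines.

\begin{theorem}[{\cite[Theorem 4.2]{szonyi}}]\label{SW}
If $q>17$ and $c\in C_1(2,q)$ has weight less than $\sqrt{q/2}\,(q+1)$, then $\supp{c}$ is covered by $\big\lceil\frac{\wt{c}}{q+1}\big\rceil$ lines.
\end{theorem}

They then determine the code words supported on three lines \cite[Theorem 4.8]{szonyi}; see \cite{asw} for four lines. These need not be linear combinations of the covering lines, as an example of weight $3p-3$, due to Bagchi and to De Boeck and Vandendriessche, shows.

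We use none of these planar theorems. Instead, we carry out the same two steps directly in $\PG(n,q)$.

\section{The main theorem}

From now on, $c$ is a code word of $C_{n-1}(n,q)$ and $S=\supp{c}$. Put
\[
    W_{n,q}=\begin{cases}
        2q^{n-1}&\textnormal{if }q\leqslant5,\\
        (3q-6)\theta_{n-2}+2&\textnormal{if }7\leqslant q\leqslant16,\\
        (4q-12)\theta_{n-2}+3&\textnormal{if }q\geqslant17.
    \end{cases}
\]

\begin{theorem}\label{Main}
If $n\geqslant3$ and $\wt{c}\leqslant W_{n,q}$, then $c$ is a linear combination of hyperplanes sharing an $(n-3)$-space.
\end{theorem}

This contains Theorem \ref{ADSW}, because $B_{n,q}\leqslant W_{n,q}$. Indeed, the two bounds agree for $q\leqslant5$, while $B_{n,q}/q^{n-2}$ is at most $3q-6$ for $7\leqslant q\leqslant16$ and at most $\max\{3q,4q-12\}=4q-12$ for $q\geqslant17$.

The main step is the following analogue of Theorem \ref{SW}, which we need for $k=2$ and $k=3$.

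\begin{theorem}\label{Cover}
Let $k\geqslant2$ be an integer with $q\geqslant2k^2-1$. If $\wt{c}\leqslant(k+1)(q-k)\theta_{n-2}+k$, then $S$ is covered by at most $k$ hyperplanes.
\end{theorem}

\subsection{Preliminaries}

We begin with an inequality that holds for code words of any weight. It is essentially the dual of an inequality of Sz\H onyi and Weiner \cite[Section 2]{szonyi}, whose sum runs over $q$ of the $q+1$ lines. In place of their resultant-like condition we use a Hankel matrix of power sums, as in Peterson's decoding of BCH codes.

\begin{lemma}\label{Hankel}
Let $\pi$ be a plane and let $R$ be a hole on an $m$-secant of $\pi$, $m\geqslant1$. Then
\[
    \sum_{l}\max\{0,\,m-|l\cap S|\}\leqslant m(m-1),
\]
where $l$ runs over the $q+1$ lines of $\pi$ through $R$.
\end{lemma}
\begin{proof}
Choose coordinates $(u,v)\in\FF_q\times\FF_q^2$ in $\pi$ with $R=(1,0)$. The lines through $R$ correspond to the points $\langle v\rangle$ of $\PG(1,q)$: the line $l_v$ consists of $R$ and the points $(u,v)$, $u\in\FF_q$. With the convention $0^0=1$, put
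\[
    \sigma_j(v)=\sum_{u\in\FF_q}c(u,v)\,u^j\qquad(j\geqslant0).
\]

We first show that $\sigma_j$ is given by a form of degree $j$. Up to a scalar, each $L_i$ in \eqref{Polynomial} restricts on $\pi$ either to $u-b_i(v)$, say for $i\in I$, or to $b_i(v)$, say for $i\in J$. Here $b_i$ is a linear form, possibly zero. As $\sum_{i\in J}\alpha_i=c(R)=0$,
\[
    c(u,v)=\sum_{i\in I}\alpha_i\big(1-(u-b_i(v))^{q-1}\big)-\sum_{i\in J}\alpha_ib_i(v)^{q-1}.
\]
The sum $\sum_uu^j$ equals $-1$ if $j$ is a positive multiple of $q-1$, and $0$ otherwise. Hence $\sigma_j=\sum_{i\in I\cup J}\alpha_ib_i^j$ in the first case and $\sigma_j=\sum_{i\in I}\alpha_ib_i^j$ in the second. We identify $\sigma_j$ with this form.

Let $M=(\sigma_{i+j})_{0\leqslant i,j<m}$. Then $\Delta=\det M$ is a binary form of degree $m(m-1)$. If $(u_1,v),\dots,(u_e,v)$ are the points of $l_v\cap S$, then
\[
    M(v)=V^{\top}\,\textnormal{diag}\big(c(u_1,v),\dots,c(u_e,v)\big)\,V,
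\]
where $V=(u_i^j)$ is an $e\times m$ Vandermonde matrix. For $e=m$, all three factors are invertible, so $\Delta$ is not the zero form.

For $e<m$, the rank of $M(v)$ is at most $e$, so $AM(v)$ has $m-e$ zero rows for some invertible matrix $A$ over $\FF_q$. Take $v'$ independent of $v$ and an indeterminate $T$. The same rows of $AM(v+Tv')$ are divisible by $T$, so $T^{m-e}$ divides $\Delta(v+Tv')$. Thus $\langle v\rangle$ is a root of $\Delta$ of multiplicity at least $m-e$. These multiplicities add up to at most $\deg\Delta=m(m-1)$.
\end{proof}

\begin{corollary}\label{PlaneBound}
Every plane through an $m$-secant $l$ contains at least $m(q+1-m)$ points of $S\setminus l$.
\end{corollary}
\begin{proof}
We may assume that $1\leqslant m\leqslant q$. Take a hole $R\in l$. By Lemma \ref{Hankel}, the other $q$ lines of the plane through $R$ contain at least $qm-m(m-1)$ points of $S$ in total.
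\end{proof}

\subsection{The proof}

Until Theorem \ref{Cover} is proved, we assume its hypotheses and that $c\neq0$. With $N=(k+1)(q-k)$, we thus have
\begin{equation}\label{Weight}
    0<|S|\leqslant N\theta_{n-2}+k.
\end{equation}
We will use three consequences of $q\geqslant2k^2-1$:
\begin{align}
    m(q+1-m)&>(m-1)q\qquad\textnormal{for }1\leqslant m\leqslant k,\label{NumA}\\
    \binom{q+1-k}{2}&\geqslant N,\label{NumB}\\
    \Big(1-\frac{k(k-1)}{q}\Big)\binom{q+2-k}{2}&\geqslant N.\label{NumC}
\end{align}
The first says that $q>m(m-1)$, and the second that $q\geqslant3k+1$. For $k=2$, the third says that $q\geqslant7$. For $k\geqslant3$, its first factor is at least $\frac12$, and its second factor exceeds $\frac12(q-k)(q+3-k)$, which is at least $2N$ because $q\geqslant5k+1$.

\subsubsection{Short and long secants}

Adapting the terminology of \cite{adsw}, we call a line \emph{short} if it has at most $k$ points in $S$, and \emph{long} if it has at most $k$ holes. No line is both. Part (2) of the next lemma follows the first step in the proof of \cite[Theorem 1.1]{szonyi}.

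\begin{lemma}\label{ShortLong}
\leavevmode
\begin{enumerate}
    \item[\textnormal{(1)}] Every line is short or long, and some short line meets $S$.
    \item[\textnormal{(2)}] If $P\in S$, then every plane through $P$ contains a long line through $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Corollary \ref{PlaneBound}, an $m$-secant with $k+1\leqslant m\leqslant q-k$ would give
\[
    |S|\geqslant m+m(q+1-m)\theta_{n-2}\geqslant k+1+N\theta_{n-2}.
\]
If all lines through a point of $S$ were long, we would get
\[
    |S|\geqslant1+(q-k)\theta_{n-1}=(q+1-k)+q(q-k)\theta_{n-2}.
\]
Both contradict \eqref{Weight}.

(2) Suppose that all lines through $P$ in a plane $\pi$ are short, and choose among them an $m$-secant $l$ with $m$ maximal. Then $\pi$ contains at most $(m-1)q$ points of $S\setminus l$. By \eqref{NumA}, this contradicts Corollary \ref{PlaneBound}.
\end{proof}

As in \cite{ad}, we work with a short line having as many points in $S$ as possible.

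\begin{definition}
Let $r$ be the largest number of points of $S$ on a short line, and $t$ the smallest number of points of $S$ on a long line. Thus $1\leqslant r\leqslant k<q+1-k\leqslant t$. Given a long line $s$, a plane through $s$ is \emph{poor} if it contains at most $(r-1)q$ points of $S\setminus s$. We write $\varepsilon(s)$ for the proportion of poor planes among the planes through $s$.
\end{definition}

The count in the next proof is borrowed from \cite{adsw}.

\begin{lemma}\label{Poor}
Every long line $s$ satisfies $\big(1-\varepsilon(s)\big)\binom{t}{2}<N$.
\end{lemma}
\begin{proof}
Let $\pi$ be a plane through $s$ that is not poor. Each point of $s\cap S$ lies on a second long line of $\pi$, since otherwise each of the $q$ other lines of $\pi$ through it would contain at most $r-1$ points of $S\setminus s$. This gives at least $t$ distinct long lines. The $i$th of them has at least $t-i$ points of $S$ outside $s$ and the previous ones, so $\pi$ contains at least $\binom t2$ points of $S\setminus s$. Hence
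\[
    |S|\geqslant t+\big(1-\varepsilon(s)\big)\binom t2\theta_{n-2}.
\]
As $t>k$, the lemma follows from \eqref{Weight}.
\end{proof}

Part (2) of the following lemma is the key to the proof.

\begin{lemma}\label{Holes}
\leavevmode
\begin{enumerate}
    \item[\textnormal{(1)}] A long line has at most $r-1$ holes.
    \item[\textnormal{(2)}] A long line never meets an $r$-secant in a hole.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that a long line $s$ has $m$ holes, $r\leqslant m\leqslant k$. By Corollary \ref{PlaneBound} and \eqref{NumA}, every plane through $s$ contains more than $(m-1)q$ points of $S\setminus s$. So $\varepsilon(s)=0$, and Lemma \ref{Poor} contradicts \eqref{NumB}.

(2) Suppose that a long line $s$ meets an $r$-secant $l$ in a hole $R$. Define the \emph{deficiency} of a line $l'$ through $R$ as $\max\{0,\,r-|l'\cap S|\}$. Applying Lemma \ref{Hankel} in each plane through $l$, we see that the lines through $R$ have total deficiency at most $r(r-1)\theta_{n-2}$.

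Now group the lines through $R$, other than $s$, by the planes through $s$. The $q$ lines in a poor plane have total deficiency at least $rq-(r-1)q=q$. Therefore
\[
    \varepsilon(s)\leqslant\frac{r(r-1)}{q}\leqslant\frac{k(k-1)}{q}.
\]
By (1), $t\geqslant q+2-k$, so Lemma \ref{Poor} contradicts \eqref{NumC}.
\end{proof}

\subsubsection{Covering the support by hyperplanes}

\begin{proof}[Proof of Theorem \ref{Cover}]
Fix an $r$-secant $l$, with $l\cap S=\{P_1,\dots,P_r\}$, and let $\Pi_i$ be the union of all long lines through $P_i$. We show that the sets $\Pi_i$ cover $S$ and are hyperplanes.

Let $\pi$ be a plane through $l$. By Lemma \ref{ShortLong}(2), it contains long lines $s_1,\dots,s_r$ with $s_i\cap l=\{P_i\}$. Suppose that some point $Q\in S\cap\pi$ lies on none of them. Mark the points $P_i$, the holes of the lines $s_i$, and the points where two lines $s_i$ meet. By Lemma \ref{Holes}(1), at most
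\[
    r+r(r-1)+\binom r2\leqslant2k^2-1\leqslant q
\]
points are marked, and $Q$ is not one of them. So one of the $q+1$ lines of $\pi$ through $Q$ avoids all marked points. This line meets $s_1,\dots,s_r$ in $r$ distinct points of $S$ and also contains $Q$, hence it is long. But it meets $l$ in a hole, contradicting Lemma \ref{Holes}(2). We conclude that
\[
    S\cap\pi\subseteq s_1\cup\dots\cup s_r.
\]
As $\pi$ was arbitrary, $S\subseteq\Pi_1\cup\dots\cup\Pi_r$.

It also follows that every line of $\pi$ other than $s_1,\dots,s_r$ is short. So each plane through $l$ contains exactly one long line through $P_i$, and $P_i$ lies on exactly $\theta_{n-2}$ long lines. In the quotient space $\PG(n-1,q)$ at $P_i$, they form a set of $\theta_{n-2}$ points, which meets every line by Lemma \ref{ShortLong}(2). By Theorem \ref{BB}, this set is a hyperplane of the quotient space, so $\Pi_i$ is a hyperplane of $\PG(n,q)$.
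\end{proof}

\subsubsection{Code words supported on three hyperplanes}

The last step needs no bound on the weight. Like its planar counterpart \cite[Theorem 4.8]{szonyi}, it rests on \eqref{LineSum}.

\begin{lemma}\label{Three}
Let $n\geqslant3$ and $q\geqslant3$. If $S$ is covered by at most three hyperplanes, then $c$ is a linear combination of hyperplanes sharing an $(n-3)$-space.
\end{lemma}
\begin{proof}
Adding hyperplanes if necessary, we cover $S$ by exactly three distinct hyperplanes. As $q\geqslant3$, some point lies on none of them. The line joining it to a point $P$ on all three meets their union only in $P$. By \eqref{LineSum}, $c$ therefore equals $\beta=c(0)$ on their intersection. We claim that, in suitable coordinates,
\begin{equation}\label{ThreeVariables}
    c(x)=c(x_0,x_1,x_2,0,\dots,0)\qquad\textnormal{for all }x\in\FF_q^{n+1}.
\end{equation}

\medskip
\underline{Case 1: the hyperplanes meet in an $(n-3)$-space.}

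Take them to be $X_0=0$, $X_1=0$ and $X_2=0$. Let $P$ be any point lying only on the first, and $Q$ any point lying on the other two but not on the first. The line $PQ$ meets their union only in $P$ and $Q$, so $c(P)+c(Q)=\beta$. Hence all such points $P$ have the same value, and so do all such points $Q$. By symmetry, $c(x)$ depends only on which of $x_0,x_1,x_2$ are zero, and \eqref{ThreeVariables} follows.

\medskip
\underline{Case 2: the hyperplanes meet in an $(n-2)$-space.}

Take them to be $X_0=0$, $X_1=0$ and $X_0=X_1$. For $a,b\in\FF_q^{n-1}$, the line through $(0,1,a)$ and $(1,0,b)$ gives
\[
    c(0,1,a)+c(1,0,b)+c(1,1,a+b)=\beta.
\]
Put $\varphi(a)=c(1,1,a)-c(1,1,0)$. Setting $b=0$ or $a=0$, we find
\[
    c(0,1,a)=c(0,1,0)-\varphi(a),\qquad c(1,0,b)=c(1,0,0)-\varphi(b),
\]
and substituting back yields $\varphi(a+b)=\varphi(a)+\varphi(b)$. Like every additive map $\FF_q^{n-1}\to\FF_p$, the map $\varphi$ is the absolute trace of an $\FF_q$-linear form. After a linear change of the last $n-1$ coordinates, this form is a multiple of $X_2$. Again \eqref{ThreeVariables} follows.

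\medskip
Let $\kappa$ be the $(n-3)$-space $X_0=X_1=X_2=0$. By \eqref{Polynomial} and \eqref{ThreeVariables}, $c$ is a linear combination of the functions $1-L_i(x_0,x_1,x_2,0,\dots,0)^{q-1}$. Each of these is a hyperplane through $\kappa$ or the constant function $1$. The latter is the sum of the $q+1$ hyperplanes through $X_0=X_1=0$, which all contain $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $q\leqslant5$, apply Theorem \ref{PZ}. Otherwise, apply Theorem \ref{Cover}, with $k=2$ if $7\leqslant q\leqslant16$ and $k=3$ if $q\geqslant17$, followed by Lemma \ref{Three}.
\end{proof}

Finally, we note that there is little room left in the bound.

\begin{example}
Let $n\geqslant3$, let $q\geqslant32$ be even, and let $c$ be the sum of the hyperplanes $X_i=0$, $0\leqslant i\leqslant3$. Then
\[
    \wt{c}=(4q^2-8q+8)q^{n-3}<W_{n,q}+20q^{n-3}.
\]
If $c$ were a linear combination of hyperplanes sharing an $(n-3)$-space, it would be invariant under translation by a vector $w$ with $(w_0,\dots,w_3)\neq0$, say $w_0\neq0$. However, if $x_0=0$ and $x_i\notin\{0,-w_i\}$ for $i=1,2,3$, then $c(x)=1$ and $c(x+w)=0$.
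\end{example}

\end{document}
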